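\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}

\title[Lieb--Thirring inequalities via the heat flow]
{Lieb--Thirring inequalities on the sphere and on the torus via the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the heat flow to give a short proof of the Lieb--Thirring
inequalities on $\mathbb{S}^2$ and $\mathbb{T}^2$. The proof needs no
numerical computation, and it lowers the constant from $3\pi/32$ to
$27/(32\pi)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Lieb and Thirring \cite{LT} showed that for $V\ge0$ the negative
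eigenvalues of $-\Delta-V$ in $L_2(\mathbb{R}^d)$ satisfy
\[
\sum_i|\lambda_i|\le \mathrm{L}_{1,d}\int_{\mathbb{R}^d}V(x)^{1+d/2}dx .
\]
By duality, this is a statement about orthonormal families $\{\psi_j\}$.
In the plane it reads
\begin{equation}\label{plane}
\int_{\mathbb{R}^2}\Bigl(\sum_{j=1}^N|\psi_j(x)|^2\Bigr)^2dx
\le4\mathrm{L}_{1,2}\sum_{j=1}^N\|\nabla\psi_j\|^2 .
\end{equation}
Rumin \cite{Rumin} found a direct proof of the dual inequality. Frank,
Hundertmark, Jex and Nam \cite{FHJN} refined his method and obtained
$4\mathrm{L}_{1,2}\le1.456/(2\pi)$. The sharp value of $\mathrm{L}_{1,1}$
was recently determined by Read and Schulz \cite{RS}.

Bounds for the dimension of attractors of the two-dimensional
Navier--Stokes equations depend on \eqref{plane}; see \cite{Lieb,IKZ}.
For flows on the sphere and for periodic flows one needs the same
inequality on a closed surface, where the constant functions must be
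excluded. Ilyin, Laptev and Zelik \cite[Theorem~1.1]{ILZ} proved it on the
sphere and on the square torus with the constant $3\pi/32=0.2945\dots$,
improving the value $3/(2\pi)$ of \cite{IL,ZIL}. Their proof adapts the
optimal momentum decomposition of \cite{FHJN}. It leads to the series
$\sum_\lambda(1+\lambda^2/a^2)^{-2}$ over the non-zero spectrum, which has
to be bounded by the corresponding integral for every $a>0$. This is the
hard step. For large $a$ it is done by asymptotic expansions, with a
contour shift to control the remainder on the torus, and for the remaining
$a$ by numerical evaluation.

We give a proof in which this step does not arise, and which yields a
smaller constant. Throughout, $\mathbb{S}^2$ is the unit sphere and
$\mathbb{T}^2=[0,2\pi]^2$ is the square torus; the radius and the period
are immaterial, by scaling. The norm and the scalar product of $L_2$ are
written $\|\cdot\|$ and $(\cdot,\cdot)$, and $\dot H^1$ consists of the
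functions in $H^1$, real or complex, whose integral vanishes.

\begin{theorem}\label{Th:main}
Let $M=\mathbb{S}^2$ or $M=\mathbb{T}^2$. If
$\psi_1,\dots,\psi_N\in\dot H^1(M)$ are orthonormal in $L_2(M)$ and
$\rho=\sum_{j=1}^N|\psi_j|^2$, then
\begin{equation}\label{main}
\int_M\rho^2\,dM\le\frac{27}{32\pi}\sum_{j=1}^N\|\nabla\psi_j\|^2 .
\end{equation}
\end{theorem}

Since $\pi>3$, we have $27/(32\pi)=0.2685\ldots<3\pi/32$, so this contains
the theorem of \cite{ILZ}. A family with one element gives the
Ladyzhenskaya inequality.

\begin{corollary}
Every $\varphi\in\dot H^1(M)$ satisfies
$\|\varphi\|_{L_4}^4\le\frac{27}{32\pi}\|\varphi\|^2\|\nabla\varphi\|^2$.
\end{corollary}

The idea is to let the whole family evolve by the heat equation,
$U=(e^{t\Delta}\psi_1,\dots,e^{t\Delta}\psi_N)$, and to watch it at one
point $x$. The curve $t\mapsto U(t,x)$ starts at distance $\sqrt{\rho(x)}$
from the origin. By Bessel's inequality, at time $t$ it is within
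$(8\pi t)^{-1/2}$ of the origin. It therefore has to move, and a calculus
lemma shows that $\int_0^\infty|\partial_tU|^2dt$ is at least a constant
times $\rho(x)^2$. Integrated over $x$, the first quantity is
$\frac12\sum_j\|\nabla\psi_j\|^2$. The only series involved is the trace of
the heat semigroup, which is estimated in a few lines in the Appendix.

\begin{remark}
Writing the kinetic energy as the integral of a square function, and using
orthonormality at each point, is Rumin's idea \cite{Rumin}; see \cite{Sabin}
for a Littlewood--Paley version. In the terms of \cite{FHJN}, the heat flow
corresponds to the profile $f(\sigma)=\sqrt2\,\sigma^{-1}e^{-1/\sigma}$, and
the weight in Lemma~\ref{L:curve} below performs a version of the low
momentum averaging introduced there. The passage from heat kernel bounds to
Sobolev inequalities is classical \cite{Var}. What we add is the observation
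that, with the heat flow, the averaging becomes a one-variable problem with
an explicit solution, and the spectrum enters through the heat trace alone.
\end{remark}

\begin{remark}
The best constant in \eqref{main} is at least the semiclassical value
$1/(2\pi)$; see \cite{ILZ}. Ours is $27/16$ times this value, and we do not
claim that it is optimal.
\end{remark}

\section{Lieb--Thirring inequalities on $\mathbb{S}^2$}\label{sec2}

Let $Y_n^k$, $n\ge0$, $1\le k\le2n+1$, be a real orthonormal basis of
spherical harmonics. Thus $-\Delta Y_n^k=\Lambda_nY_n^k$ with
$\Lambda_n=n(n+1)$, and the addition theorem \cite[Ch.~IV]{SW} gives
\begin{equation}\label{addition}
\sum_{k=1}^{2n+1}Y_n^k(x)^2=\frac{2n+1}{4\pi},\qquad x\in\mathbb{S}^2 .
\end{equation}

The following lemma serves for both surfaces.

\begin{lemma}\label{L:curve}
If $U\in C^1([0,\infty);\mathbb{C}^N)$ and $|U(t)|^2\le A/t$ for all $t>0$,
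where $A>0$, then
\begin{equation}\label{curve}
|U(0)|^4\le\frac{27}{2}\,A\int_0^\infty|U'(t)|^2dt .
\end{equation}
\end{lemma}

\begin{proof}
Denote the integral by $D$; we may assume it is finite. For $\tau>0$ let
$w(t)=\min\{1,(\tau/t)^{3/2}\}$, so that
\[
\int_0^\infty w^2dt=\frac{3\tau}2,\qquad
\int_\tau^\infty\frac{|w'|}{\sqrt t}\,dt=\frac{3}{4\sqrt\tau}.
\]
The function $wU$ equals $U(0)$ at $t=0$ and tends to zero at infinity.
Hence, by the Cauchy--Schwarz inequality and the bound on $|U|$,
\[
|U(0)|=\biggl|\int_0^\infty wU'\,dt+\int_\tau^\infty w'U\,dt\biggr|
\le\sqrt{\frac{3\tau D}{2}}+\frac34\sqrt{\frac A\tau}.
\]
As $\inf_{\tau>0}(a\sqrt\tau+b/\sqrt\tau)^4=16a^2b^2$, we obtain
$|U(0)|^4\le16\cdot\frac32D\cdot\frac9{16}A=\frac{27}2AD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main} for $\mathbb{S}^2$]
Fix $m\in\mathbb{N}$. So that all sums are finite, we apply the heat flow to
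the harmonics of degree at most $m$ only:
\[
u_j(t,x)=\sum_{n=1}^m\sum_{k=1}^{2n+1}e^{-t\Lambda_n}(\psi_j,Y_n^k)\,Y_n^k(x),
\qquad U=(u_1,\dots,u_N).
\]
Since $2\int_0^\infty\Lambda^2e^{-2t\Lambda}dt=\Lambda$, Parseval's identity
gives
\begin{equation}\label{energy}
2\int_0^\infty\|\partial_tu_j\|^2dt
=\sum_{n=1}^m\sum_{k=1}^{2n+1}\Lambda_n|(\psi_j,Y_n^k)|^2
\le\|\nabla\psi_j\|^2 .
\end{equation}
Next, $u_j(t,x)=(\psi_j,K_{t,x})$, where
\[
K_{t,x}=\sum_{n=1}^m\sum_{k=1}^{2n+1}e^{-t\Lambda_n}Y_n^k(x)\,Y_n^k .
\]
The $\psi_j$ are orthonormal, so Bessel's inequality, \eqref{addition} and
Lemma~\ref{L:sphere} of the Appendix give
\begin{equation}\label{decay}
|U(t,x)|^2\le\|K_{t,x}\|^2
=\frac1{4\pi}\sum_{n=1}^m(2n+1)e^{-2t\Lambda_n}\le\frac1{8\pi t}.
\end{equation}
We apply Lemma~\ref{L:curve} with $A=1/(8\pi)$ at each point $x$, integrate
over $M=\mathbb{S}^2$, and use \eqref{energy}:
\begin{equation}\label{final}
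\int_M|U(0,x)|^4dM
\le\frac{27}{16\pi}\sum_{j=1}^N\int_0^\infty\|\partial_tu_j\|^2dt
\le\frac{27}{32\pi}\sum_{j=1}^N\|\nabla\psi_j\|^2 .
\end{equation}
Finally let $m\to\infty$. Each $\psi_j$ has integral zero, so
$u_j(0,\cdot)\to\psi_j$ in $L_2$. Along a subsequence
$|U(0,x)|^2\to\rho(x)$ almost everywhere, and Fatou's lemma gives
\eqref{main}.
\end{proof}

\begin{remark}
Equality holds in \eqref{curve}, with $A=N=1$, for the function equal to
$t^{-1/2}$ when $t\ge1$ and to the tangent line $(3-t)/2$ when $t\le1$. The
weight $w$ with $\tau=1$ is $-2$ times its derivative, which is how $w$ was
chosen.
\end{remark}

\subsection{The vector case}
For a real tangent field $v$ let $v^\perp$ be its rotation through a right
angle, and put
\[
\rot v=\dv v^\perp,\qquad Q(v)=\|\rot v\|^2+\|\dv v\|^2 .
\]
We recall the standard Hodge basis (see, e.g., \cite[\S2.1]{ILZ}). The two
families
\begin{equation}\label{fields}
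\Lambda_n^{-1/2}(\nabla Y_n^k)^\perp,\qquad \Lambda_n^{-1/2}\nabla Y_n^k
\qquad(n\ge1,\ 1\le k\le2n+1)
\end{equation}
together form an orthonormal basis of $L_2(T\mathbb{S}^2)$ that diagonalizes
$Q$, with eigenvalues $\Lambda_n$. The first family spans the fields with
$\dv v=0$, and the second those with $\rot v=0$. Applying $\Delta$ to
\eqref{addition} gives $\sum_k|\nabla Y_n^k|^2=\Lambda_n(2n+1)/(4\pi)$. So
the squared lengths of the fields in either family also satisfy
\eqref{addition}.

The next theorem improves the constants $3\pi/16$ and $3\pi/32$ of
\cite[Theorem~2.2]{ILZ}.

\begin{theorem}\label{Th:vec}
If $v_1,\dots,v_N\in H^1(T\mathbb{S}^2)$ are orthonormal in
$L_2(T\mathbb{S}^2)$ and $\rho=\sum_j|v_j|^2$, then
\[
\int_{\mathbb{S}^2}\rho^2\,dM\le\kappa\,\frac{27}{32\pi}\sum_{j=1}^NQ(v_j)
\]
with $\kappa=2$. If $\dv v_j=0$ for all $j$, or $\rot v_j=0$ for all $j$,
one can take $\kappa=1$.
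\end{theorem}

\begin{proof}
The $v_j$ are expanded in $\kappa$ of the families \eqref{fields}. List the
members of these families with $n\le m$ as $e_i$, with eigenvalues $\mu_i$,
and set $u_j(t,x)=\sum_ie^{-t\mu_i}(v_j,e_i)e_i(x)$. Then \eqref{energy}
holds with $Q(v_j)$ on the right. For an orthonormal basis $\xi_1,\xi_2$ of
the tangent plane at $x$ we have
\[
u_j(t,x)\cdot\xi_l
=\Bigl(v_j,\ \sum_ie^{-t\mu_i}\bigl(e_i(x)\cdot\xi_l\bigr)e_i\Bigr).
\]
Bessel's inequality, summed over $l=1,2$, and Lemma~\ref{L:sphere} yield
\[
\sum_{j=1}^N|u_j(t,x)|^2\le\sum_ie^{-2t\mu_i}|e_i(x)|^2\le\frac\kappa{8\pi t}.
\]
We apply Lemma~\ref{L:curve} in $\mathbb{R}^{2N}$ with $A=\kappa/(8\pi)$,
integrate as in \eqref{final}, and let $m\to\infty$.
\end{proof}

\section{Lieb--Thirring inequalities on $\mathbb{T}^2$}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{Th:main} for $\mathbb{T}^2$]
The orthonormal eigenfunctions are now $y_k(x)=e^{ik\cdot x}/(2\pi)$,
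$k\in\mathbb{Z}^2$, with eigenvalues $|k|^2$. We set
\[
K_{t,x}=\sum_{0<|k|\le m}e^{-t|k|^2}\,\overline{y_k(x)}\,y_k,\qquad
u_j(t,x)=(\psi_j,K_{t,x}).
\]
As in \eqref{energy},
\[
2\int_0^\infty\|\partial_tu_j\|^2dt
=\sum_{0<|k|\le m}|k|^2|(\psi_j,y_k)|^2\le\|\nabla\psi_j\|^2 .
\]
Bessel's inequality and Lemma~\ref{L:torus} give the same bound as
\eqref{decay}:
\begin{equation}\label{decayT}
|U(t,x)|^2\le\|K_{t,x}\|^2
=\frac1{4\pi^2}\sum_{0<|k|\le m}e^{-2t|k|^2}\le\frac1{8\pi t}.
\end{equation}
Lemma~\ref{L:curve} therefore yields \eqref{final} with $M=\mathbb{T}^2$,
and Fatou's lemma completes the proof as before.
\end{proof}

\subsection{Elongated torus}
On $\mathbb{T}^2_\alpha=[0,2\pi/\alpha]\times[0,2\pi]$ the best constant
grows like $1/\alpha$ as $\alpha\to0$. The upper bound $3\pi/(32\alpha)$ is
proved in \cite[\S3.1]{ILZ} for integer $1/\alpha$. The argument above
applies to every aspect ratio.

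\begin{theorem}
For $0<\alpha\le1$, Theorem~\ref{Th:main} holds on $M=\mathbb{T}^2_\alpha$
with the constant $27/(32\pi\alpha)$.
\end{theorem}

\begin{proof}
The normalized exponentials have squared modulus $\alpha/(4\pi^2)$, and
their eigenvalues are $\alpha^2k_1^2+k_2^2\ge\alpha^2|k|^2$. So
\eqref{decayT} becomes
\[
|U(t,x)|^2\le\frac\alpha{4\pi^2}\sum_{k\ne0}e^{-2t\alpha^2|k|^2}
\le\frac1{8\pi\alpha t},
\]
and the rest of the proof is unchanged, with $A=1/(8\pi\alpha)$.
\end{proof}

\section{Appendix. Estimates of the heat traces}\label{sec4}

Neither estimate below is new in substance. The first also follows from the
Riesz mean bound \cite[Lemma~3.2.2]{BLPS}. The second is a limiting case of
\cite[Proposition~5.1]{IKZ}, where the theta function is already used for
such lattice sums. We prove both directly.

\subsection*{The sphere}

\begin{lemma}\label{L:sphere}
For all $t>0$,
\[
\sum_{n=1}^\infty(2n+1)e^{-tn(n+1)}\le\frac1t .
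\]
\end{lemma}

\begin{proof}
The interval $[\,n^2-\frac12,\,(n+1)^2-\frac12\,]$ has length $2n+1$ and
midpoint $n(n+1)$. By convexity, the $n$th term is at most the integral of
$\lambda\mapsto e^{-t\lambda}$ over this interval. Hence the sum is at most
$\int_{1/2}^\infty e^{-t\lambda}d\lambda<1/t$.
\end{proof}

\subsection*{The torus}

\begin{lemma}\label{L:torus}
For all $t>0$,
\[
\sum_{k\in\mathbb{Z}^2\setminus\{0\}}e^{-t|k|^2}\le\frac\pi t .
\]
\end{lemma}

\begin{proof}
Put $t=\pi y$ and $\theta(y)=\sum_{n\in\mathbb{Z}}e^{-\pi yn^2}$. The claim
is that $\theta(y)^2\le1+1/y$. Since $n^2\ge|n|$, summing a geometric series
gives $\theta(y)\le\coth(\pi y/2)$. For $y\ge1$ it follows that
\[
\theta(y)^2\le1+\frac1{\sinh^2(\pi y/2)}\le1+\frac4{\pi^2y^2}\le1+\frac1y .
\]
For $y<1$ we use Jacobi's identity $\theta(y)=y^{-1/2}\theta(1/y)$, which is
the Poisson summation formula for a Gaussian \cite[Ch.~VII]{SW}. By the case
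just proved, $\theta(y)^2=\theta(1/y)^2/y\le(1+y)/y$.
\end{proof}

\end{document}
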